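# Tree sparsity in linear time on arbitrary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a tree with $n$ nonnegatively weighted nodes, Tree Sparsity asks for a rooted subtree with at most $k$ nodes that maximizes the weight kept (*head*) or minimizes the weight discarded (*tail*). We give deterministic approximation schemes for all trees and all $k$. A tail approximation takes time $O(n+\mathrm{poly}(1/\varepsilon))$. Both head and tail approximations take time $O(n\varepsilon^{-1/2-\gamma})$ for any fixed $\gamma>0$. The previous best bound for general trees was $n/\varepsilon$ times logarithmic factors. Linear time was known only for complete $b$-ary trees, and for the tail only when $k\le n^{1-\Omega(1)}$. For trees of polylogarithmic height we also obtain head time $\tilde O(n+n/(\varepsilon k))$. Finally, we show that any exponent of $1/\varepsilon$ below $1/2$ requires truly subquadratic verification of $(\min,+)$-convolution, even on perfect binary trees.

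## 1. Introduction

Let $T$ be a rooted tree with $n$ nodes and weights $w(v)\ge0$, and let $1\le k<n$. A set of nodes is *rooted* if it is closed under taking parents. The empty set is rooted. Define
$$\mathrm{OPT}_H=\max\{w(X):X\text{ rooted},\ |X|\le k\},\qquad \mathrm{OPT}_T=w(T)-\mathrm{OPT}_H .$$
For $0<\varepsilon\le1$, a rooted set $X$ with $|X|\le k$ is

- a *head approximation* if $w(X)\ge(1-\varepsilon)\mathrm{OPT}_H$;
- a *tail approximation* if $w(T\setminus X)\le(1+\varepsilon)\mathrm{OPT}_T$.

Taking $w(v)=|x_v|^p$ with $p\ge1$ gives the $\ell_p$ projection oracles of model-based compressive sensing [HIS15].

### Previous results

Hegde, Indyk and Schmidt [HIS14] gave nearly linear-time algorithms that may use more than $k$ nodes. The following algorithms respect the bound $k$. Here $W$ bounds the integer weights.

| Authors | Trees | Time |
|---|---|---|
| Huang, Jin, Li, Wang [HJLW] | complete $b$-ary, $b$ constant | head: $O(n/\varepsilon)$; tail: $O(\varepsilon^{-1}n(\log\log\log n)^2)$, or $O(n+\varepsilon^{-2}n/\log n)$ if $k\le n^{1-\Omega(1)}$ |
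| Backurs, Indyk, Schmidt [BIS] | all | head: $n\varepsilon^{-2}\,\mathrm{polylog}(nW)$; tail: $n\varepsilon^{-3}\,\mathrm{polylog}(nW)$ |
| Mucha, Węgrzycki, Włodarczyk [MWW] | all | $O(n\varepsilon^{-1}\log(n/\varepsilon)\log^3n\log W)$ |
| Bringmann, Künnemann, Węgrzycki [BKW] | all | $\tilde O(n^{3/2}\varepsilon^{-1/2})$, independent of $W$ |

The last two compute approximate values for all $k$ at once. Like [HJLW], we solve the problem for one given $k$.

The exact problem takes $O(nk)$ time by dynamic programming; see [CT] for wavelet trees. On general trees it is subquadratically equivalent to $(\min,+)$-convolution [BIS, CMWW]. That problem was recently solved in truly subquadratic time, with an exponent close to 2 [AV].

### New results

All our algorithms are deterministic and output the set $X$.

**Theorem 1.** For every tree and every $k$, a tail approximation can be computed in time $O(n+\varepsilon^{-17})$.

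The constant in front of $n$ does not depend on $\varepsilon$. The time is therefore optimal for all $\varepsilon\ge n^{-1/17}$. We have not optimized the exponent 17 or the constant, which is large.

**Theorem 2.** Fix $\gamma>0$. For every tree and every $k$, head and tail approximations can be computed in time $O(n\varepsilon^{-1/2-\gamma})$.

Together these theorems improve all three bounds in the main theorem of [HJLW] and remove its restrictions on the tree and on $k$. Compared with [MWW], Theorem 2 saves a factor of almost $\varepsilon^{-1/2}$ and all factors of $\log n$ and $\log W$.

**Theorem 3.** Suppose every root-to-leaf path has at most $h$ nodes. Let $\tilde O$ hide $(h\log(n/\varepsilon))^{O(1)}$.

(a) A head approximation can be computed in time $\tilde O(n+n/(\varepsilon k))$.

(b) Suppose $(\min,+)$-convolution of length $s$, with integer entries $s^{O(1)}$, takes time $O(s^\rho)$, where $1<\rho\le2$. Then a head approximation can be computed in time $\tilde O(n\varepsilon^{-(1-1/\rho)})$.

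For wavelet trees and $k=\Theta(n)$, part (a) gives $\tilde O(n+1/\varepsilon)$. Since $\rho<2$ is available [AV], part (b) gives an exponent slightly below $1/2$ for every $k$. The next theorem shows that progress on convolution is necessary for this.

**Theorem 4.** Suppose head or tail approximation on perfect binary trees takes time $n^{1+o(1)}\varepsilon^{-\beta}$. Then, for arrays $a^1,a^2,a^3\in\{0,\dots,m\}^m$ indexed from $0$, the number
$$\mu=\min\{a^1_i+a^2_j+a^3_l:\ i+j+l=m-1\}$$
can be computed in time $m^{1+2\beta+o(1)}$.

Computing $\mu$ solves the bounded $(\min,+)$-convolution verification problem of [BDP], after padding and reversing one array. The reduction in [BIS] is to general trees.

### Model and tools

We use a RAM with $O(\log(n/\varepsilon))$-bit words and unit-cost arithmetic and comparisons on weights. We round to an integer only numbers of magnitude $(n/\varepsilon)^{O(1)}$. Besides linear-time selection and fast polynomial multiplication, we use two results.

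**Fact A [GT].** Given a rooted forest on $n$ nodes in advance, any $O(n)$ find operations and unions along its edges can be performed online in total time $O(n)$.

**Fact B.** For fixed $\gamma>0$, consider two integer arrays of length at most $s$, monotone in the same direction, with entries in $[0,M]$. Their $(\min,+)$- or $(\max,+)$-convolution can be computed deterministically in time $O(s^{1+\gamma}\sqrt M)$.

Jin, Park, Saha and Xu [JPSX], derandomizing [CDXZ, BDP], prove time $s^{1+\nu/2+o(1)}$ for the $(\min,+)$-convolution of nondecreasing arrays with entries at most $s^\nu$. To get Fact B, use brute force if $M\ge s^2$, and otherwise round $\nu$ up to a multiple of $\gamma$. Reversing and complementing the arrays gives the other variants.

Putting Fact B into the scaling framework of [BIS, MWW] already gives the exponent $1/2$, but with additional factors that grow with $n$. The main work in Theorems 1 and 2 is to remove these factors. We do this with exchange arguments (Lemmas 7 and 10).

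## 2. The tail in time $O(n+\varepsilon^{-17})$

In this section $T$ may be a forest. Let $T_v$ consist of $v$ and its descendants. Put $u(v)=w(T_v)$ and $T_A=\bigcup_{v\in A}T_v$. A *down-set* is a set closed under taking children.

Given a *demand* $r$, a *solution* is a down-set with at least $r$ nodes. Let $\mathrm{OPT}$ be the least weight of a solution. The tail problem is the case $r=n-k$.

### 2.1 A greedy order in linear time

The first lemma is a bucketed version of Horn's condensation procedure [Ho].

**Lemma 5.** Let $S$ be a forest with $N\ge1$ nodes, each of weight at most 1. In time $O(N)$ we can partition $S$ into connected *pieces* $P_1,P_2,\dots$ with labels $0\le p_1\le p_2\le\cdots$ such that:

1. every prefix $P_1\cup\dots\cup P_i$ is a down-set;
2. $w(R\cap P_i)\ge p_i|R\cap P_i|$ for every down-set $R$;
3. $w(P_i)\le(p_i+1/N)|P_i|$.

*Proof.* Maintain connected blocks, initially singletons. The *density* of a block is its average weight.

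Run phases $i=N,N-1,\dots,0$. In phase $i$, repeat the following while some unretired block $B$ has density at least $i/N$. If the top node of $B$ has a parent in an unretired block, merge $B$ into that block. Otherwise retire $B$ as a piece with label $i/N$.

All blocks are retired by the end of phase 0. List the pieces in reverse order of retirement. The labels are then nondecreasing, and (1) holds.

Throughout phase $i$, all unretired blocks have density below $(i+1)/N$. This holds at the start of the phase and is preserved by merging. This proves (3).

For (2), we maintain the following invariant in phase $i$: if a down-set $R$ avoids the top of an unretired block $A$, then $w(R\cap A)\ge(i/N)|R\cap A|$. It holds for singletons and persists when $i$ decreases.

For a block $B$ selected in phase $i$, this inequality holds for *every* down-set, because a down-set containing the top of $B$ contains all of $B$. So merging $B$ into its parent block preserves the invariant, and retiring $B$ gives (2).

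Store the blocks in doubly linked buckets indexed by $\lfloor N\cdot\text{density}\rfloor$. Each of the $N$ steps removes one block and moves at most one other. Parent blocks are found with Fact A. ∎

### 2.2 Forests with few heavy components

We separate large and small items, as in knapsack approximation [IK]. Call a node *large* if $u(v)>1$ and *small* otherwise. A component is *heavy* if its weight exceeds 1. Let $M$ be a positive integer.

**Lemma 6.** Suppose all components have weight at most $M$, and at most $c$ of them are heavy. In time $O(n+(c+1)M^5)$ we can return a solution or report failure. If $\mathrm{OPT}\le2M$, we return a solution of weight at most $\mathrm{OPT}+7$.

*Proof.* The small nodes form a down-set $S$ whose components have weight at most 1. Apply Lemma 5 to $S$. Each piece has weight at most 1. For an integer $j\ge0$, let $Z_j$ be the longest prefix of pieces with weight at most $j$.

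Give each large node the *class* $\lfloor Mu(v)\rfloor$. Let $Q$ consist of the large nodes that have no parent of the same class.

*Size of $Q$.* The large nodes of a heavy component form a tree with fewer than $M$ leaves. Cutting below its branching nodes gives fewer than $2M$ downward paths. A path from $a$ down to $b$ has at most one node of $Q$ per class, hence at most $2+M(u(a)-u(b))$ such nodes. The sets $T_a\setminus T_b$ of different paths are disjoint. Thus $|Q|\le c(4M+M^2)\le5cM^2$.

*Claim.* If $\mathrm{OPT}\le2M$, then there are $j\le2M+4$ and an antichain $A\subseteq Q$ such that $|A|\le2M$, $w(T_A)\le2M+2$, and $Z_j\cup T_A$ is a solution of weight at most $\mathrm{OPT}+5$.

To prove the claim, let $R$ be optimal. It has at most $2M$ topmost large nodes. Replace each by its highest ancestor of the same class, and let $A$ be the set of topmost resulting nodes. Each replacement adds weight less than $1/M$, so
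$$w(R\cup T_A)\le\mathrm{OPT}+2 .$$
Every component of $S$, and hence every piece, is contained in $T_A$ or disjoint from it. Therefore $Y=R\setminus T_A$ is a down-set of $S$.

Let $Z$ be the shortest prefix with $|Z\setminus T_A|\ge|Y|$. If $Z$ is nonempty, let $Z'$ be $Z$ without its last piece. Give each small node the label of its piece, and write $p(\cdot)$ for sums of labels. The set $Z'\setminus T_A$ has fewer than $|Y|$ nodes, and these have the smallest labels in $S\setminus T_A$. By Lemma 5,
$$w(Z'\setminus T_A)\le p(Z'\setminus T_A)+1\le p(Y)+1\le w(Y)+1 .$$
So in all cases $w(Z\setminus T_A)\le w(Y)+2$, and $Z\cup T_A$ is a solution of weight at most $\mathrm{OPT}+4$. Take $j=\lceil w(Z)\rceil$. Then $Z_j\supseteq Z$ and $w(Z_j)\le w(Z)+1$. This proves the claim.

*Algorithm.* For $j\le2M+4$ and $v\in Q$, compute
$$s_j(v)=|T_v\setminus Z_j|,\qquad c_j(v)=\lceil M\,w(T_v\setminus Z_j)\rceil .$$
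This takes time $O(n+(|Q|+1)M)$. Tally each node under its nearest ancestor in $Q$ (possibly itself) and under the first $j$ at which it enters $Z_j$. Then take sums over $j$ and up the forest induced on $Q$.

List $Q$ in preorder as $v_1,v_2,\dots$. Let $i^+$ be the first index after $i$ that does not belong to a descendant of $v_i$. For integers $0\le t\le M(2M+4)$, compute
$$f_j(i,t)=\max\{f_j(i+1,t),\ s_j(v_i)+f_j(i^+,t-c_j(v_i))\}.$$
The value is $-\infty$ for negative budgets, and otherwise $0$ past the end of the list. Thus $f_j(1,t)$ is the largest total $s_j$ of an antichain whose total $c_j$ is at most $t$.

Minimize $w(Z_j)+t/M$ subject to $|Z_j|+f_j(1,t)\ge r$, and return the corresponding set $Z_j\cup T_A$. Report failure if no pair $(j,t)$ qualifies. The weight returned is at most the minimized quantity. For the antichain in the claim, rounding adds at most $|A|/M\le2$, so this quantity is at most $\mathrm{OPT}+7$. The dynamic program takes time $O((|Q|+1)M^3)$. ∎

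### 2.3 Reducing the number of heavy components

**Lemma 7.** For any forest with $\mathrm{OPT}\le M$, a solution of weight at most $\mathrm{OPT}+8$ can be found in time $O(n+M^{17})$.

*Proof.* Delete all nodes with $u(v)>M$. The rest is a down-set that contains every optimal solution, and its components have weight at most $M$.

Put $K=M^5$ and $q=M^2K$. Call a component *tiny* if it has at most $K$ nodes. At most $n/K$ components are not tiny. Define the down-set
$$D=\{v\text{ in a tiny component}:\ u(v)\le 1/(MK)\}.$$
We build two instances.

*Instance I.* Delete the large nodes of all tiny components. Keep the demand $r$.

*Instance II.* Commit $D$ to the solution, leaving the forest $T'=T\setminus D$ and demand $r-|D|$. For each $s\le K$, consider the tiny components that contain a subtree $T'_v$ with exactly $s$ nodes. Rank them by the weight of their lightest such subtree. Mark the first $q$, or all of them if there are fewer. Delete the tiny components that are not marked for any $s$.

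Using selection, both instances are built in time $O(n+K)$. Their solutions, with $D$ added in the second case, are solutions of the original instance. Each has at most $n/K+Kq=n/M^5+M^{12}$ heavy components. So Lemma 6 runs on both in time $O(n+M^{17})$, and we return the lighter result.

It remains to show that one instance has a solution of weight at most $\mathrm{OPT}+1\le2M$, where we count $w(D)$ in Instance II. Let $R$ be optimal.

*Case 1: $|D\setminus R|\ge MK$.* The set $R$ has large nodes in at most $M$ components, so it has at most $MK$ large nodes in tiny components. Remove these from $R$. The result is a down-set, since ancestors of large nodes are large. Now add $MK$ nodes of $D\setminus R$, children before parents. This restores the size and adds weight at most 1. We obtain a solution of Instance I.

*Case 2: $|D\setminus R|<MK$.* Then $w(R\cup D)\le\mathrm{OPT}+1$. The part of $R\setminus D$ in tiny components is a disjoint union of subtrees $T'_v$. The corresponding sets $T_v$ are disjoint subsets of $R$, each of weight greater than $1/(MK)$. So there are at most $q$ of these subtrees.

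Suppose one of them, of size $s$, lies in an unmarked component. Then $q$ marked components each contain an $s$-node subtree that is no heavier. The other subtrees of the solution meet at most $q-1$ of these components. We can therefore exchange our subtree for one in a marked component that is not yet used. Repeating this yields a solution of Instance II of the same size and no greater weight. ∎

### 2.4 Proof of Theorem 1

Let $\tau$ be the $r$-th smallest value of $u(v)$. Every solution contains a node with $u(v)\ge\tau$. The set $\{v:u(v)\le\tau\}$ is a solution of weight at most $n\tau$. Hence
$$\tau\le\mathrm{OPT}\le n\tau. \tag{1}$$
If $\tau=0$ we are done.

Given $U\ge\mathrm{OPT}$, scale the weights by $M/U$ and apply Lemma 7. In the original weights, this gives a solution of weight $U'$ with
$$\mathrm{OPT}\le U'\le\mathrm{OPT}+8U/M .$$
Start with $U=n\tau\le n\,\mathrm{OPT}$ and perform this update 17 times with $M=\lceil16n^{1/17}\rceil$. Each call takes time $O(n)$ and gives $U'\le\mathrm{OPT}+U/(2n^{1/17})$. At the end $U\le3\,\mathrm{OPT}$.

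One more call, with $M=\lceil24/\varepsilon\rceil$, gives weight at most $(1+\varepsilon)\mathrm{OPT}$. Return the complement of this solution. ∎

## 3. Approximate sums of tables

A *table* is a set of pairs (size, value), with nonnegative integer sizes and nonnegative values. We use three modes. A pair $(j',x')$ *dominates* $(j,x)$

- in *head mode*, if $j'\le j$ and $x'\ge x$;
- in *tail mode*, if $j'\le j$ and $x'\le x$;
- in *exact-size mode*, if $j'=j$ and $x'\le x$.

Tables are kept sorted by size, with dominated pairs removed. Let $A+B$ be the set of all sums of a pair in $A$ and a pair in $B$. The next lemma uses the standard scaling method, as in [MWW].

**Lemma 8.** Let $A,B$ be tables with sizes at most $s$. Let $H>0$ and $0<\delta,\eta\le1/2$, and put $L=\lceil\log_2(1/\eta)\rceil$. In head mode, assume all values in $A+B$ are at most $H$. We can compute a table $A\otimes B$ such that:

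1. every pair of $A\otimes B$ is dominated by a pair of $A+B$;
2. for every $(j,x)\in A+B$ with $x\le H$, some pair of $A\otimes B$ dominates $(j,(1-\delta)x-\eta H)$ in head mode, or $(j,(1+\delta)x+\eta H)$ in the other modes.

In head and tail mode, $A\otimes B$ has $O(L/\delta)$ pairs. It can be computed in time $O(Ls^{1+\gamma}\delta^{-1/2})$, and also in time polynomial in $|A|,|B|,L$. In exact-size mode the time is $O(Ls\delta^{-1}\,\mathrm{polylog}(s/\delta))$.

*Proof.* Put $M=\lceil4/\delta\rceil$. For each scale $\sigma=H2^{-i}$ with $0\le i\le L$, round both tables to multiples of $\sigma/M$. In head mode, cap the values at $\sigma$ and round down. In the other modes, discard values above $\sigma$ and round up. Compute the undominated pairs of the sum of the rounded tables, and take the union over all scales.

Property (1) follows from the direction of rounding. For (2), take the smallest scale $\sigma\ge x$. Neither summand is capped or discarded, so the error is at most $2\sigma/M\le\delta\sigma/2$. Either $\sigma<2x$, or $\sigma$ is the last scale and $\sigma\le\eta H$. This gives (2).

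In head and tail mode, each scale contributes at most $2M+1$ undominated pairs. They can be found by enumerating all sums. Alternatively, turn each rounded table into an array, indexed from its smallest to its largest size, whose entry $j$ is the best value among pairs of size at most $j$. These arrays are monotone, and Fact B applies.

In exact-size mode, encode a pair $(j,x\sigma/M)$ as the monomial $y^jz^x$ and multiply the two resulting polynomials. ∎

Given a pair of $A\otimes B$, a dominating pair of $A+B$ is found by a linear two-pointer scan. So in the dynamic programs below, the solution can be recovered from the stored tables within the same time bound.

## 4. Proof of Theorem 2

### 4.1 Clusters

We use tree contraction [MR], in the form used for top trees [AHLT]. Give the root a virtual parent.

A *cluster* is a nonempty node set $C$ with a vertex $t(C)\notin C$ such that:

- every node of $C$ has its parent in $C\cup\{t(C)\}$;
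- at most one node of $C$ has a child outside $C$.

If there is such a node, it is the *port* of $C$. The port and its ancestors in $C$ form the *spine*.

A partition into clusters forms a forest, in which the parent of $C$ is the cluster containing $t(C)$. We regard the roots of this forest as siblings. Siblings have the same vertex $t(\cdot)$. The union of two clusters $A,B$ is again a cluster in two cases:

- **Rake:** $B$ is a leaf and $A$ is a sibling of $B$. The union has the port of $A$, if any.
- **Compress:** $B$ is the only child of $A$. The union has the port of $B$, if any.

Start with singletons. In each round, merge a maximal collection of disjoint pairs of these types. Such a collection is found greedily in time linear in the number of clusters.

**Lemma 9.** After round $\ell$ there are at most $(11/12)^\ell n$ clusters, each with at most $2^\ell$ nodes. The process ends with the single cluster $T$ after $O(\log n)$ rounds and $O(n)$ time.

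*Proof.* Consider a round that starts with $m\ge2$ clusters. More than $m/2$ of them have at most one child. By maximality, each unmatched one among these can be charged to a matched cluster:

- a cluster with one child is charged to that child;
- a leaf with siblings is charged to a sibling, all of which are matched;
- a leaf without siblings is charged to its parent.

A matched cluster is charged at most once by a parent or sibling, and at most once by a child. So at least $m/6$ clusters are matched, and at least $m/12$ merges occur. ∎

### 4.2 The head algorithm

Delete all nodes whose path to the root has more than $k$ nodes. Afterwards $w(v)\le\mathrm{OPT}_H$ for every $v$. A *leaf of* a rooted set $X$ is a node of $X$ with no child in $X$.

The next lemma lets us choose the precision of a cluster from its own weight and size. The number of scales then does not depend on $n$.

**Lemma 10.** Let $X$ be rooted with $|X|\le k$. Let $C_1,\dots,C_m$ be disjoint clusters, each with at most $s$ nodes and each containing a leaf of $X$. Then
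$$\sum_i w(C_i)\le4s^2\,\mathrm{OPT}_H .$$

*Proof.* If $m\le s$, the clusters have at most $s^2$ nodes in total, and we are done.

Otherwise put $a=\lfloor m/(s+1)\rfloor\ge m/(2s+2)$ and choose the $a$ heaviest clusters. Delete from $X$ one leaf in each of $as$ other clusters. Then add all nodes of the chosen clusters. The resulting set has at most $k$ nodes.

This set is rooted. Indeed, for a chosen cluster $C$, the vertex $t(C)$ is virtual or is a proper ancestor of a leaf of $X$, so it was not deleted. Hence $\mathrm{OPT}_H\ge(a/m)\sum_iw(C_i)$. Finally, $m/a\le2s+2\le4s^2$. ∎

Call $Y\subseteq C$ *local* if it is closed under taking parents within $C$. For each cluster we compute a head-mode table $F_C$ for local sets. If $C$ has a port, we also compute a table $G_C$ for local sets containing the port.

For a singleton, $F_{\{v\}}=\{(0,0),(1,w(v))\}$ and $G_{\{v\}}=\{(1,w(v))\}$. For $C=A\cup B$, use
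$$
\begin{array}{lll}
\text{rake:}&F_C=F_A\otimes F_B,&G_C=G_A\otimes F_B;\\
\text{compress:}&F_C=F_A\cup(G_A\otimes F_B),&G_C=G_A\otimes G_B.
\end{array}\tag{2}
$$
In round $\ell$, the parameters of Lemma 8 are
$$H=w(C),\qquad\delta_\ell=\frac{\varepsilon}{4\ell^2},\qquad\eta_\ell=\frac{\delta_\ell}{4^{\ell+1}} .$$
(Accuracies that are summable over the levels are also used in [HJLW].)

We then insert the exact *base pairs*: $(0,0)$ into $F_C$, and the size and weight of the spine into $G_C$. If $w(C)=0$, we keep only the base pairs.

By induction and Lemma 8(1), every stored pair is dominated by $(|Y|,w(Y))$ for a local set $Y$ of the required type. We output such a set for the most valuable pair of $F_T$ with size at most $k$.

**Accuracy.** Fix an optimal set $X$. Call $C$ *open* if it has a port with a child in $X\setminus C$. The *relevant table* of $C$ is $G_C$ if $C$ is open, and $F_C$ otherwise. Call $C$ *active* if it contains a leaf of $X$.

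Let $\Delta_\ell=\sum_{i\le\ell}\delta_i$, so $\Delta_\ell<\varepsilon/2$. Let $E(C)$ be the sum of $\eta_iw(C')$ over all rounds $i\ge1$ and all active clusters $C'\subseteq C$ created in round $i$.

We claim that, for $C$ created in round $\ell$, the relevant table has a pair dominating
$$\big(|X\cap C|,\ (1-\Delta_\ell)\,w(X\cap C)-E(C)\big). \tag{3}$$
This is clear for singletons, with $\ell=0$, and when $w(C)=0$.

Suppose $C$ is inactive. Any node of $X\cap C$ without a child in $X\cap C$ has a child in $X\setminus C$, so it is the port. Hence either $X\cap C$ is empty and $C$ is not open, or $X\cap C$ is the spine and $C$ is open. In both cases a base pair gives (3).

Now suppose $C=A\cup B$ is active.

- In a rake, $B$ is not open, and $C$ is open exactly when $A$ is.
- In a compress, $A$ is open exactly when $X$ meets $B$, and $C$ is open exactly when $B$ is.

If $X$ misses $B$ in a compress, the term $F_A$ in (2) gives (3). In every other case, (2) computes the relevant table of $C$ using the product of the relevant tables of $A$ and $B$. Add the two pairs given by induction and apply Lemma 8(2). Since $(1-\delta_\ell)(1-\Delta_{\ell-1})\ge1-\Delta_\ell$, this proves (3).

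By Lemma 10 with $s=2^\ell$, round $\ell$ contributes at most $\eta_\ell4^{\ell+1}\mathrm{OPT}_H=\delta_\ell\mathrm{OPT}_H$ to $E(T)$. Thus $E(T)\le(\varepsilon/2)\mathrm{OPT}_H$, and the output has weight at least $(1-\varepsilon)\mathrm{OPT}_H$.

**Time.** In round $\ell$, we have $L=O(\ell+\log(1/\varepsilon))$. The maximum table length grows by $O(L/\delta_\ell)$ in that round, so it is $(2\ell/\varepsilon)^{O(1)}$. Using enumeration in Lemma 8, round $\ell$ therefore costs
$$n\,(11/12)^\ell\,(2\ell/\varepsilon)^{O(1)} .$$
For a sufficiently large absolute constant $c$, these costs sum to $O(n)$ over all rounds $\ell>\ell_0=\lceil c\log(2/\varepsilon)\rceil$.

In rounds $\ell\le\ell_0$, we use Fact B instead. The sizes in the tables of $C$ are at most $|C|\le2^{\ell_0}=(2/\varepsilon)^{O(1)}$, and the clusters of one round are disjoint. These rounds cost
$$O\big(n\,2^{\gamma\ell_0}\,\varepsilon^{-1/2}\,\ell_0^3\big)=O\big(n\varepsilon^{-1/2-O(\gamma)}\big)$$
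in total. Rescaling $\gamma$ proves the head bound.

### 4.3 The tail algorithm

If $n\ge\varepsilon^{-17}$, Theorem 1 gives time $O(n)$. So assume $n<\varepsilon^{-17}$. We may also assume that $\tau$ in (1) is positive.

Run the same dynamic program on the whole tree in tail mode, where the value of a local set $Y$ is $w(C\setminus Y)$. The singleton tables become $F=\{(0,w(v)),(1,0)\}$ and $G=\{(1,0)\}$. In a compress, the first term of $F_C$ becomes $F_A+\{(0,w(B))\}$. No base pairs are needed.

Let $\Lambda=O(\log n)$ be the number of rounds. In every product, use
$$H=2n\tau,\qquad\delta=\frac{\varepsilon}{4\Lambda},\qquad\eta=\frac{\varepsilon}{8n^2} .$$
The same case analysis shows by induction that, for $C$ created in round $\ell$, the relevant table has a pair of size at most $|X\cap C|$ and value at most
$$(1+\delta)^\ell\big(w(C\setminus X)+(|C|-1)\eta H\big).$$
By (1), this is at most $e^{\varepsilon/4}(1+\varepsilon/4)\mathrm{OPT}_T\le(1+\varepsilon)\mathrm{OPT}_T\le H$. The last inequality justifies each use of Lemma 8(2). The case $C=T$ gives the approximation guarantee.

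The time is $n^{1+\gamma}\varepsilon^{-1/2}\,\mathrm{polylog}(n/\varepsilon)=O(n\varepsilon^{-1/2-18\gamma})$. Rescaling $\gamma$ completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

The idea is to approximate the Lagrangian duality gap, which in a shallow tree is much smaller than the optimum.

### 5.1 Penalties

Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. For real $\lambda$, define bottom-up
$$g(v)=w(v)-\lambda+\sum_{c\text{ child of }v}g(c)^+ . \tag{4}$$
For rooted $X$, let $\partial X$ be the set of nodes outside $X$ whose parent is in $X$. Put $\partial\emptyset=\{\mathrm{root}\}$. Define
$$\mathrm{pen}(X)=\sum_{v\in X}g(v)^-+\sum_{v\in\partial X}g(v)^+ .$$
Summing (4) over $X$ gives
$$w(X)-\lambda|X|=g(\mathrm{root})^+-\mathrm{pen}(X).$$
The largest rooted set on which $g\ge0$ has penalty zero. Therefore
$$\phi(\lambda):=\max_{X\text{ rooted}}\big(w(X)+\lambda(k-|X|)\big)=\lambda k+g(\mathrm{root})^+,$$
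and a maximizer is found in time $O(n)$. Moreover,
$$w(X)=\phi(\lambda)-\mathrm{pen}(X)\qquad\text{whenever }|X|=k. \tag{5}$$
Since weights are nonnegative, some optimal set has exactly $k$ nodes.

Let $w_{\max}$ be the largest weight. As in Section 4.2, we may assume $0<w_{\max}\le\mathrm{OPT}_H$ and $k<n$.

**Lemma 11.** If $k\ge2h$, then in time $O(n\log n)$ we can find $\lambda$ with $\phi(\lambda)\le(1+3h/k)\mathrm{OPT}_H$.

*Proof.* The function $\phi$ is convex and piecewise linear. It decreases for $\lambda<0$ and increases for $\lambda>w_{\max}$, so it has a minimizer $\lambda^*\in[0,w_{\max}]$.

At $\lambda^*$ there are maximizing sets of size at most $k$ and of size at least $k$. Maximizing sets are closed under union and intersection. So we may take two of them with $X_0\subseteq X_1$ and $|X_0|\le k\le|X_1|$. Then $w(X_1\setminus X_0)=\lambda^*|X_1\setminus X_0|$.

Put $t=k-|X_0|-h$. We show that $\mathrm{OPT}_H\ge w(X_0)+\lambda^*t$. This is clear if $t\le0$.

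Otherwise, list $X_1\setminus X_0$ in preorder. By averaging, some cyclic interval of $t$ nodes has weight at least $\lambda^*t$. Add to $X_0$ this interval and all ancestors of its first node $f$. The result has at most $k$ nodes.

It is also rooted. Suppose a node $x$ of the interval has a parent $y$ outside both $X_0$ and the interval. Then $y<f\le x$ in preorder, so $y$ is an ancestor of $f$.

Since $\phi(\lambda^*)\ge\lambda^*k$, we obtain
$$\mathrm{OPT}_H\ge\phi(\lambda^*)-h\lambda^*\ge(1-h/k)\,\phi(\lambda^*).$$
Hence $\phi(\lambda^*)\le(1+2h/k)\mathrm{OPT}_H$.

A maximizer $X$ at $\lambda$ gives the subgradient $k-|X|$. So $O(\log n)$ bisection steps find a point within $w_{\max}/n^2$ of a minimizer. As $\phi$ is $n$-Lipschitz, the additional error is at most $w_{\max}/n\le(h/k)\mathrm{OPT}_H$. ∎

### 5.2 Part (a)

If $k<2h$, use the exact $O(nk)$ algorithm. Otherwise take $\lambda$ from Lemma 11. By (5), the least penalty $\pi$ of a rooted set of size $k$ satisfies
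$$\pi\le(3h/k)\mathrm{OPT}_H\le3hw_{\max}.$$
Compute exact-size tables of penalties by
$$E_v=\{(0,g(v)^+)\}\ \cup\ \Big(\{(1,g(v)^-)\}+\bigotimes_{c\text{ child of }v}E_c\Big).$$
An empty product is $\{(0,0)\}$. Evaluate each product over the children along a balanced binary tree. There are then fewer than $n$ binary products, nested to depth at most $\Lambda=h\lceil\log_2n\rceil$. The numbers of nodes they cover sum to at most $n\Lambda$.

Use the parameters
$$\alpha=\min\Big(1,\frac{\varepsilon k}{6h}\Big),\qquad\delta=\frac{\alpha}{2\Lambda},\qquad H=7hw_{\max},\qquad\eta=\frac{\varepsilon}{28hn}.$$
Follow an optimal set through the products, as in Section 4.3. All values encountered are at most
$$(1+\delta)^\Lambda(\pi+n\eta H)\le(1+\alpha)\pi+\varepsilon w_{\max}/2\le H .$$
So we recover a rooted set of size $k$ whose penalty exceeds $\pi$ by at most $\alpha\pi+\varepsilon w_{\max}/2\le\varepsilon\,\mathrm{OPT}_H$. By (5), it is a head approximation. By Lemma 8, the time is $\tilde O(n/\alpha)=\tilde O(n+n/(\varepsilon k))$.

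### 5.3 Part (b)

Put $z=\varepsilon^{-(1-1/\rho)}$. If $k\ge\varepsilon^{-1/\rho}$, part (a) takes time $\tilde O(nz)$.

Otherwise replace each weight by $\lfloor kw(v)/(\varepsilon w_{\max})\rfloor$. In the original units, this loses at most $\varepsilon w_{\max}\le\varepsilon\,\mathrm{OPT}_H$. Compute the maximum rounded weight for each subtree and each size up to $k$ exactly. To do so, use $(\max,+)$-convolutions in the same balanced order, truncated at index $k$. All entries are $\varepsilon^{-O(1)}$.

A convolution of length $s\le k+1$ costs $O(sz)$. If $s\le z$, use brute force. If $s>z$, the entries are $s^{O(1)}$, and the cost is $O(s^\rho)=O(sk^{\rho-1})=O(sz)$. The lengths sum to $O(n\Lambda)$, which proves the bound. ∎

## 6. Proof of Theorem 4

Assume $m\ge2$. Put $d=\lceil\sqrt{\log_2m}\,\rceil$ and $b=2^d$, and pad the arrays with zeros to length $b^d$. Let $P=3m+1$ and $J=(3d+1)P$.

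**Blocks.** For each $e\in\{1,2,3\}$, take a complete $b$-ary tree of *blocks*, with its root at level $d$ and its leaves at level $0$. Each block has a digit $x\in\{0,\dots,b-1\}$, its position among its siblings. Roots have digit 0. The index of a leaf is $\sum_tx_tb^t$, where $x_t$ is the digit at level $t$ of its path.

A block at level $t$ with digit $x$ has *size* $64(b+xb^t)$. A leaf of tree $e$ has additional size $4^{e-1}$. Every non-leaf block has *price* $P$, and leaf $i$ of tree $e$ has price $J+a^e_i$.

**Embedding.** We embed a level-$t$ block and its descendants in a perfect binary tree with $h_t=d+10+t(d+1)$ levels. The block contains the top node.

If $t\ge1$, it also contains the first $d$ levels of the left subtree, which have $b-1$ nodes. Below these hang $b$ perfect trees with $h_{t-1}$ levels, which host the child blocks.

Complete the block to its prescribed size with a rooted subset of the right subtree. There is enough room, since that subtree has at least $512b^{t+1}-1$ nodes.

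Finally, take a perfect binary tree with $h_d+2$ levels. Place the three constructions in three of the four subtrees below its top three nodes. This tree has $n=m\,2^{O(\sqrt{\log m})}$ nodes.

**Weights.** Define $g(v)$ to be

- minus the price of the block, if $v$ is the top node of a block;
- $4J$, if $v$ is any other node of a block or one of the top three nodes;
- $-4J$ otherwise.

Put $\lambda=12J$ and $w(v)=\lambda+g(v)-\sum_{c\text{ child of }v}g(c)^+$. These weights are integers in $[0,16J]$, and (4) holds. Set
$$k=3+21+64\big(3(d+1)b+m-1\big).$$

**Analysis.** A rooted set with penalty below $4J$ consists of the top three nodes and a union of whole blocks. For any rooted set of this form, the penalty is the total price of its blocks.

Choose one root-to-leaf path of blocks in each tree, ending at indices $i,j,l$. Together with the top three nodes, these have size $k$ exactly when $i+j+l=m-1$. Their penalty is
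$$3dP+3J+a^1_i+a^2_j+a^3_l<4J .$$

Now consider a rooted set of size $k$ with minimum penalty. Its penalty is below $4J$, so it has at most three leaf blocks. Their sizes modulo 64 lie in $\{1,4,16\}$ and sum to 21 modulo 64. So there is exactly one leaf from each tree, and the set contains the three corresponding paths.

Any further block would cost $P>3m$, making the penalty larger than that of every three-path solution. The minimum penalty is therefore $3dP+3J+\mu$. By (5), $\mathrm{OPT}_H$ determines $\mu$.

The weights are integers with total at most $16Jn$. So for $\varepsilon=1/(16Jn+1)=m^{-2-o(1)}$, every head or tail approximation is optimal. The assumed algorithm thus computes $\mu$ in time $n^{1+o(1)}\varepsilon^{-\beta}=m^{1+2\beta+o(1)}$. ∎
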